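# Saturation in a nonlocal eigenvalue problem via a half-period shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the saturation theorem of Della Pietra and Piscitelli. We view an admissible function as a function on a circle and shrink its antiperiodic part until the function becomes nonnegative. The classical Poincaré and Wirtinger inequalities then give the theorem. The proof also yields a variational formula for the critical parameter and extends the range of exponents from $1\le q\le2$ to $q\ge1$, which is optimal.

## 1. Introduction

Let $X=H_0^1(-1,1)$. Integrals without limits are over $(-1,1)$. For $\alpha\in\mathbb R$, put

$$
Q_\alpha(u)=\frac{\int u'^2+\alpha\left|\int |u|^{q-1}u\right|^{2/q}}{\int u^2},
\qquad
\lambda(\alpha,q)=\inf_{u\in X\setminus\{0\}}Q_\alpha(u).
$$

For $q\ge1$ the infimum is attained by the direct method. Indeed, $\left|\int|u|^{q-1}u\right|^{2/q}\le4\|u\|_\infty^2\le4\|u\|_2\|u'\|_2$. An $L^2$-normalized minimizing sequence is therefore bounded in $X$, and a subsequence converges weakly in $X$ and uniformly.

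**Theorem 1.** *Let $q\ge1$ and define*

$$
\alpha_q=\sup\left\{\frac{\int(\pi^2v^2-v'^2)}{\|v\|_q^2}\;:\;v\in X,\ v\ge0,\ v\not\equiv0\right\}. \tag{1}
$$

*Then $0<\alpha_q<\infty$, and the following hold.*

1. *If $\alpha<\alpha_q$, then $\lambda(\alpha,q)<\pi^2$ and every minimizer has constant sign.*
2. *If $\alpha\ge\alpha_q$, then $\lambda(\alpha,q)=\pi^2$. If $\alpha>\alpha_q$, the minimizers are exactly the nonzero multiples of $\sin\pi x$. In particular, they are odd, satisfy $\int|u|^{q-1}u=0$, and vanish in $(-1,1)$ only at $0$.*

The second theorem shows that the sign in part 1 is strict and describes the critical case.

**Theorem 2.** *Let $q\ge1$.*

1. *If $\alpha<\alpha_q$, no minimizer has a zero in $(-1,1)$.*
2. *If $q>1$ and $\alpha=\alpha_q$, there is a positive minimizer in addition to $\sin\pi x$. Every minimizer either has no zero in $(-1,1)$ or is a multiple of $\sin\pi x$.*
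3. *We have $\alpha_1=\pi^2/2$. For $q=1$ and $\alpha=\alpha_1$, the minimizers are the nonzero functions $A(1+\cos\pi x)+B\sin\pi x$. They include a positive function and, for each $\xi\in(-1,1)$, a function changing sign at $\xi$. For $\xi\ne0$ the latter is neither even nor odd and has nonzero integral.*
4. *We have $\alpha_2=3\pi^2/4$.*

### Previous results

For $1\le q\le2$, the saturation theorem and the description of the critical case are due to Della Pietra and Piscitelli [4, Theorems 1.1 and 1.2]. An earlier saturation theorem, for a shape optimization problem with $q=1$, is due to Brandolini, Freitas, Nitsch and Trombetti [1].

The proof in [4] builds on work of Dacorogna, Gangbo and Subía [3] and of Croce and Dacorogna [2]. It integrates the Euler–Lagrange equation, determines the nodal structure of a sign-changing minimizer, and expresses the eigenvalue through a singular period integral. A chain of logarithmic inequalities then shows that this integral is monotone in $q$. The solution of the problem with constraint $\int|u|^{q-1}u=0$ is quoted from [2].

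The later papers [5, 7] treat $p$-Laplacian versions by the same scheme, adding a change of variables of Ghisi, Gobbino and Rovellini [6]. For the quotient $Q_\alpha$, their theorems again cover $1\le q\le2$. I know of no earlier proof for this whole range that avoids the period integral.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no differential equation, nodal analysis, rearrangement or period integral, and it assumes nothing about the constrained problem.

The proof also gives formula (1) and the range $q>2$, which to my knowledge is new. Section 3 proves Theorem 2, and Section 4 shows that saturation fails for $0<q<1$. The method relies on the quadratic structure of the local terms, and no claim is made about the $p$-Laplacian.

The idea of comparing a periodic function with its half-period translate is classical. It appears in the proof of Wirtinger's inequality in [8, §7.7]. The new step is the deformation in Lemma 3.

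## 2. Proof of Theorem 1

Let $\mathbb T=\mathbb R/2\mathbb Z$. By periodic extension, $X=\{u\in H^1(\mathbb T):u(1)=0\}$. Set

$$
\phi(t)=|t|^{q-1}t,\qquad N(u)=\int\phi(u),\qquad E(u)=\int(u'^2-\pi^2u^2),
$$

so that

$$
Q_\alpha(u)=\pi^2+\frac{E(u)+\alpha|N(u)|^{2/q}}{\int u^2}. \tag{2}
$$

These functionals are invariant under translations of $\mathbb T$. Moreover, *every function in $H^1(\mathbb T)$ that has a zero has a translate in $X$.*

We use two classical inequalities [8, Theorems 257 and 258].

* **(P)** If $f\in H_0^1(t,t+L)$, then $\int_t^{t+L}f'^2\ge(\pi/L)^2\int_t^{t+L}f^2$. Equality holds exactly for multiples of $\sin(\pi(x-t)/L)$.
* **(W)** If $f\in H^1(\mathbb T)$ and $\int f=0$, then $E(f)\ge0$. Equality holds exactly for $f=A\cos\pi x+B\sin\pi x$.

### The deformation

For $u\in X$, define

$$
p(x)=\frac{u(x)+u(x+1)}2,\qquad w(x)=\frac{u(x)-u(x+1)}2,\qquad u_s=p+sw.
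$$

Thus $u_1=u$. The shift $x\mapsto x+1$ fixes $p$ and changes the sign of $w$, so $\int w=\int pw=\int p'w'=0$. Hence, using (W),

$$
E(u_s)=E(p)+s^2E(w),\qquad E(w)\ge0,\qquad \int u_s^2=\int p^2+s^2\int w^2. \tag{3}
$$

The same shift gives

$$
N(u_s)=\int_0^1\big[\phi(p+sw)+\phi(p-sw)\big]\,dx. \tag{4}
$$

Since $\phi$ is odd and strictly increasing, *the integrand in (4) has the sign of $p$ at every point.* Furthermore, if $p>0$ and $s>0$, then

$$
\frac{d}{ds}N(u_s)=\int_0^1w\,\big[\phi'(p+sw)-\phi'(p-sw)\big]\,dx\ge0. \tag{5}
$$

This holds because $\phi'(t)$ is a nondecreasing function of $|t|$, and $|p+sw|-|p-sw|$ has the sign of $w$.

**Lemma 3.** *Let $u\in X$ and $E(u)<0$. Then $p$ has no zero, and there is a nonnegative $v\in X\setminus\{0\}$ such that*

$$
E(v)\le E(u),\qquad \|v\|_q^q\le|N(u)|.
$$

*If $u$ changes sign, then also $\int v^2<\int u^2$.*

*Proof.* Suppose $p(t)=0$. Since $p$ is $1$-periodic, (P) on $(t,t+1)$ gives $E(p)\ge0$. Then $E(u)\ge0$ by (3), a contradiction. So $p$ has no zero, and after replacing $u$ by $-u$ if necessary, $p>0$. Note that $w\not\equiv0$, since $u(1)=0$.

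Now $\min u_0>0\ge\min u_1$. By continuity, $\min u_s=0$ for some $s\in(0,1]$. Let $v$ be a translate of this $u_s$ lying in $X$. Then $v\ge0$, and (3) and (5) give

$$
E(v)\le E(u),\qquad 0<N(u_0)\le\|v\|_q^q\le N(u).
$$

If $u$ changes sign, then $s<1$, so $\int v^2<\int u^2$ by (3). ∎

**Lemma 4.** *If $u\in X$ and $E(u)=N(u)=0$, then $u$ is a multiple of $\sin\pi x$.*

*Proof.* Since $N(u)=0$, (4) shows that $p$ has a zero $t$. Thus $E(p)\ge0$ by (P), and (3) forces $E(p)=E(w)=0$. The equality case of (P) gives $p=c\,|\sin\pi(x-t)|$. By (4), $N(u)$ has the sign of $c$, so $c=0$. The equality case of (W) now gives $u=w=A\cos\pi x+B\sin\pi x$, and $u(1)=0$ gives $A=0$. ∎

### Conclusion of the proof

**The constant $\alpha_q$.** Testing (1) with $\cos(\pi x/2)$ shows that $\alpha_q>0$. Applying (W) to $u-\frac12\int u$ gives

$$
E(u)+\frac{\pi^2}2\Big(\int u\Big)^2\ge0\qquad(u\in X). \tag{6}
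$$

By Hölder's inequality, it follows that $\alpha_q\le2^{1-2/q}\pi^2$.

**The case $\alpha\ge\alpha_q$.** For every $u\in X$,

$$
E(u)+\alpha_q|N(u)|^{2/q}\ge0. \tag{7}
$$

This is trivial if $E(u)\ge0$. Otherwise Lemma 3 and (1) give

$$
-E(u)\le-E(v)\le\alpha_q\|v\|_q^2\le\alpha_q|N(u)|^{2/q}.
$$

By (2) and (7), $Q_\alpha\ge\pi^2$ on $X\setminus\{0\}$. Since $Q_\alpha(\sin\pi x)=\pi^2$, we get $\lambda(\alpha,q)=\pi^2$.

If $\alpha>\alpha_q$ and $u$ is a minimizer, then

$$
0=E(u)+\alpha|N(u)|^{2/q}\ge(\alpha-\alpha_q)|N(u)|^{2/q}.
$$

Hence $N(u)=E(u)=0$, and $u$ is a multiple of $\sin\pi x$ by Lemma 4.

**The case $\alpha<\alpha_q$.** By (1), some nonnegative $v\in X$ has $E(v)+\alpha\|v\|_q^2<0$. Thus $\lambda(\alpha,q)<\pi^2$.

Suppose that a minimizer $u$ changes sign. If $\alpha<0$, then $N(|u|)>|N(u)|$ gives $Q_\alpha(|u|)<Q_\alpha(u)$, which is impossible.

If $\alpha\ge0$, then $E(u)<0$, because the numerator in (2) is negative. Replace $u$ by the function $v$ of Lemma 3. The negative numerator does not increase, and the denominator strictly decreases. So $Q_\alpha(v)<Q_\alpha(u)$, which is again impossible. This proves Theorem 1. ∎

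## 3. Proof of Theorem 2

Write $\lambda=\lambda(\alpha,q)$.

**Interior zeros.** Let $0\le\alpha\le\alpha_q$, with $q>1$ if $\alpha=\alpha_q$. We claim that a minimizer $u$ with $E(u)<0$ has no zero in $(-1,1)$.

By Lemma 3 we may assume $p>0$. Then $w\not\equiv0$ and $N(u)>0$. In particular, $Q_\alpha$ is differentiable at $u$ as a functional on $H^1(\mathbb T)$. By translation invariance, $u$ minimizes $Q_\alpha$ among all nonzero functions in $H^1(\mathbb T)$ that have a zero.

Suppose $u(t)=0$ with $t\in(-1,1)$. Then the differential of $Q_\alpha$ at $u$ vanishes on both hyperplanes $\{f:f(1)=0\}$ and $\{f:f(t)=0\}$. These are distinct, so they span $H^1(\mathbb T)$, and the differential is zero. Differentiating (2) along $u_s$ at $s=1$ therefore gives

$$
E(w)+(\pi^2-\lambda)\int w^2+\frac\alpha q\,N(u)^{2/q-1}\,\frac{d}{ds}N(u_s)\Big|_{s=1}=0.
$$

All three terms are nonnegative. If $\alpha<\alpha_q$, the second is positive. If $\alpha=\alpha_q$ and $q>1$, the third is positive, because the integrand in (5) is then positive wherever $w\ne0$. This contradiction proves the claim.

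**Part 1.** If $0\le\alpha<\alpha_q$, every minimizer has $E(u)<0$, and the claim applies.

If $\alpha<0$, we may assume $u\ge0$ by Theorem 1. The Euler–Lagrange equation is

$$
u''+\lambda u=\frac\alpha q\,N(u)^{2/q-1}\phi'(u)\le0.
$$

Hence $u\in C^2(-1,1)$ and $-u''+|\lambda|u\ge0$. The strong maximum principle gives $u>0$ in $(-1,1)$.

**Part 2.** At $\alpha=\alpha_q$, a minimizer satisfies $E(u)=-\alpha_q|N(u)|^{2/q}$. If both sides vanish, Lemma 4 applies. Otherwise $E(u)<0$, and the claim applies.

To find a positive minimizer, take a maximizing sequence for (1) with $\|v_n\|_2=1$ and $E(v_n)<0$. Then $\|v_n'\|_2<\pi$, so a subsequence converges weakly in $X$ and uniformly to some $v\ge0$ with $\|v\|_2=1$. By lower semicontinuity, $v$ attains the supremum in (1). Thus $Q_{\alpha_q}(v)=\pi^2$ and $E(v)<0$. By the claim, $v>0$ in $(-1,1)$.

**Part 3.** By (W) and the condition $u(1)=0$, equality holds in (6) exactly for $u=A(1+\cos\pi x)+B\sin\pi x$. This family contains $1+\cos\pi x$, which is positive in $(-1,1)$. Hence $\alpha_1=\pi^2/2$, and the minimizers are as stated.

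For $\xi\in(-1,1)$, the minimizer

$$
\sin\pi x-\tan\tfrac{\pi\xi}2\,(1+\cos\pi x)=(1+\cos\pi x)\left(\tan\tfrac{\pi x}2-\tan\tfrac{\pi\xi}2\right)
$$

changes sign exactly at $\xi$ and has integral $-2\tan\frac{\pi\xi}2$. For $\xi\ne0$ it is neither even nor odd.

**Part 4.** By (1) and (P) with $L=2$, we have $\alpha_2=\pi^2-\pi^2/4$. ∎

## 4. The range $q\ge1$ is optimal

**Proposition 5.** *If $0<q<1$, then $\lambda(\alpha,q)<\pi^2$ for every $\alpha\in\mathbb R$.*

*Proof.* Let $f_\varepsilon=\sin\pi x+\varepsilon\cos(\pi x/2)$ on $(-1,1)$. Then $E(f_\varepsilon)=-\frac34\pi^2\varepsilon^2$.

The function $(\phi(1+t)-1)/t$ is bounded on $\mathbb R\setminus\{0\}$. By homogeneity,

$$
|\phi(a+b)-\phi(a)|\le C|a|^{q-1}|b|\qquad(a\ne0).
$$

Since $|\sin\pi x|^{q-1}$ is integrable and $N(\sin\pi x)=0$, we get $N(f_\varepsilon)=O(\varepsilon)$. As $2/q>2$, it follows that $|N(f_\varepsilon)|^{2/q}=o(\varepsilon^2)$. By (2), $Q_\alpha(f_\varepsilon)<\pi^2$ for small $\varepsilon\ne0$. ∎
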